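\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{algo}[theorem]{Algorithm}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dx}{\;\mathrm{d}x}
\newcommand{\ds}{\;\mathrm{d}s}

\begin{document}

\title[Obstacle Gradient Flows via Projected Euler Steps]{On Obstacle Gradient Flows for Elastic Graphs \\ via Projected Euler Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of M\"uller's theorems on existence, space regularity and subconvergence of gradient flows with an obstacle, in particular for the $W^{2,2}$-gradient flow of the elastic energy of graphs. An explicit projection scheme replaces minimizing movements. A single test function controls the reaction of the obstacle, and subconvergence follows from an estimate in the energy space. The contact set is never examined, and several of the original hypotheses turn out to be unnecessary.
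\end{abstract}

\maketitle

\section{Introduction}

In an obstacle problem, an energy $\E$ is minimized among the functions that lie above a given function $\psi$. When these form a closed convex subset $C$ of a Hilbert space $H$ and $\E$ is differentiable, every minimizer $u \in C$ solves the variational inequality
\begin{equation}\label{eq:VI}
(\nabla \E(u), v-u) \geq 0 \quad \forall v \in C.
\end{equation}
Solutions $u \in C$ of \eqref{eq:VI} are called \emph{critical points}. Our guiding example is Euler's bending energy of a graph with pinned ends,
\begin{equation}\label{eq:elastic}
\E(u) = \int_0^1 \frac{u''^2}{(1+u'^2)^{5/2}} \dx, \qquad u \in H = W^{2,2}(0,1) \cap W^{1,2}_0(0,1).
\end{equation}
Its obstacle problem was studied by Dall'Acqua and Deckelnick \cite{DD} and by M\"uller \cite{MStatic}.

In \cite{M}, M\"uller considered the steepest descent of $\E$ inside $C$ with respect to the metric of $H$, which he called the \emph{Obstacle Gradient Flow}. He obtained three main results. First, the flow of an abstract energy exists for all times if the initial datum is a limit of data whose minimizing movements are precompact on bounded time intervals \cite[Theorem 3.19]{M}. Second, for a class of energies including \eqref{eq:elastic} and for $W^{3,\infty}$-data with Navier boundary conditions, the flow and its velocity stay in $W^{3,2}$ and keep these boundary conditions \cite[Theorem 4.10]{M}. Third, for such data and for obstacles that are $C^1$ near the endpoints, the flow of \eqref{eq:elastic} has unbounded slope or subconverges to a critical point \cite[Theorem 5.11]{M}.

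We give simpler proofs of all three. They are contained in Theorem \ref{thm:existence}, Theorem \ref{thm:navier} and Theorem \ref{thm:subcon}, respectively. Our first and third theorem hold for every initial datum in $C$, and the third holds for continuous obstacles and for the whole class of energies. No result of \cite{M} is used.

The flow is obtained from the explicit scheme $u_{k+1} = \pi_C(u_k - \tau \nabla\E(u_k))$, where $\pi_C$ is the projection onto $C$. The interpolants form a Cauchy sequence, so no compactness is needed. Each step is the sum of a gradient term and a normal vector to $C$. We measure both in the dual norm
\begin{equation*}
[u] = \sup \{ (u,\phi) : \phi \in H, \ \|\phi'\|_{L^1} \leq 1 \},
\end{equation*}
which is finite exactly when $u \in W^{3,\infty}$ and $u''(0)=u''(1)=0$. The gradient term is estimated by one integration by parts, and the normal vector by testing near a fixed parabola above the obstacle. This replaces the contact set analysis, the Radon measures and the bootstrap of \cite[Proposition 4.7 and Theorem 4.10]{M}. For subconvergence, we test the variational inequality of the flow with a weak limit point and read off strong convergence. The time-uniform estimate of third derivatives, which together with its preparation occupies \cite[4.12--4.15 and 5.2--5.10]{M}, is then not required, and we do not reprove it.

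The individual tools are classical. For globally Lipschitz vector fields, existence of the constrained flow follows from Brezis' theory of maximal monotone operators \cite[Chapter III]{BrezisOMM}; see also Cojocaru and Jonker \cite{CJ}. Thus Theorem \ref{thm:existence} is not new in substance. The scheme is the gradient projection method \cite{Goldstein}, and its convergence proof follows the monotonicity argument for Moreau's catching-up algorithm \cite{Moreau}. Bounding a multiplier by means of a strictly feasible point is Slater's device, used for pointwise constraints for instance in \cite{Casas}. Our compactness statement is a Palais--Smale condition in the sense of Szulkin \cite{Szulkin}, proved by the argument for operators of class $(S)_+$, see \cite{Browder}. For closed elastic curves without obstacle, the use of the Palais--Smale condition goes back to Langer and Singer \cite{LS}. Our contribution is to combine these tools with the norm $[\,\cdot\,]$ so that the regularity and subconvergence theorems reduce to a few lines each. We know of no proof of these two theorems other than the original one. The later articles \cite{MSmall, Y} point out that \eqref{eq:elastic} is locally semiconvex in $H$, but they treat $L^2$-flows, which we do not consider.

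Section \ref{sec:notion} contains the definition of the flow, the energy identity and uniqueness. Existence is proved in Section \ref{sec:existence}, space regularity in Section \ref{sec:navier} and subconvergence in Section \ref{sec:asymptotics}.

\section{Obstacle Gradient Flows in a Hilbert Space}\label{sec:notion}

Let $H$ be a real Hilbert space with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $C \subset H$ be nonempty, closed and convex. The nearest point projection $\pi_C$ is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:proj}
(\pi_C(z) - z, v - \pi_C(z)) \geq 0 \quad \forall z \in H, \ v \in C,
\end{equation}
see \cite[Theorem 5.2 and Proposition 5.3]{BrezisFA}. We also use that Lipschitz curves $[0,T] \to H$ lie in $W^{1,2}((0,T),H)$, and that curves in this space are differentiable almost everywhere and are the integral of their derivative, see \cite[Appendix]{BrezisOMM}.

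\begin{ass}[The Energy]\label{ass:main}
The functional $\E \in C^1(H,\mathbb{R})$ is bounded from below, and its gradient $\nabla \E : H \to H$ is locally Lipschitz.
\end{ass}

This is assumed throughout. It is a part of \cite[Assumption 1]{M}. Being locally Lipschitz, $\E$ and $\nabla \E$ are Lipschitz on each compact subset of $H$.

\begin{definition}[Obstacle Gradient Flow, after \cite{M}]
Let $I$ be $[0,T]$, $[0,T)$ or $[0,\infty)$. A continuous curve $u : I \to C$ is an \emph{Obstacle Gradient Flow} on $I$, or briefly a \emph{flow}, if $u \in W^{1,2}((0,S),H)$ for all positive $S \in I$ and if, for almost every $t \in I$,
\begin{equation}\label{eq:FVI}\tag{FVI}
(\dot u(t) + \nabla\E(u(t)), v - u(t)) \geq 0 \quad \forall v \in C.
\end{equation}
\end{definition}

\begin{prop}[Energy Identity and Uniqueness]\label{prop:basic}
A flow $u$ on $I$ is uniquely determined by $u(0)$, and
\begin{equation}\label{eq:energy}
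\E(u(t)) + \int_0^t \|\dot u(s)\|^2 \ds = \E(u(0)) \quad \forall t \in I.
\end{equation}
\end{prop}

\begin{proof}
For almost every $t$, the function $s \mapsto (\dot u(t) + \nabla \E(u(t)), u(s)-u(t))$ is differentiable at $s=t$ and, by \eqref{eq:FVI}, has a minimum there. Hence
\begin{equation*}
\frac{d}{dt}\E(u(t)) = (\nabla\E(u(t)), \dot u(t)) = -\|\dot u(t)\|^2 .
\end{equation*}
Since $\E$ is Lipschitz on compact sets, $\E \circ u$ is absolutely continuous on compact intervals, and \eqref{eq:energy} follows.

Let $\tilde u$ be a second flow, let $S \in I$, and let $L$ be a Lipschitz constant of $\nabla\E$ on $u([0,S]) \cup \tilde u([0,S])$. Testing \eqref{eq:FVI} for each curve with the other one and adding, we get $\frac12 \frac{d}{dt}\|u - \tilde u\|^2 \leq L \|u-\tilde u\|^2$ a.e.\ on $[0,S]$. Gronwall's lemma gives uniqueness.
\end{proof}

\section{Existence}\label{sec:existence}

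\subsection{Convergence of the Projected Euler Scheme}

\begin{algo}[Projected Euler Scheme]\label{algo}
Given $u_0 \in C$ and $\tau > 0$, set
\begin{equation*}
u_{k+1} := \pi_C\big(u_k - \tau\nabla\E(u_k)\big), \quad k = 0,1,2,\dots
\end{equation*}
Let $u^\tau : [0,\infty) \to C$ be the piecewise affine interpolant with $u^\tau(k\tau) = u_k$.
\end{algo}

Define the reaction $r_k \in H$ of the constraint by
\begin{equation}\label{eq:step}
u_{k+1} - u_k = \tau\big(r_k - \nabla\E(u_k)\big).
\end{equation}
Thus $\tau r_k = \pi_C(z)-z$ for $z = u_k - \tau\nabla\E(u_k)$, and \eqref{eq:proj} becomes
\begin{equation}\label{eq:normal}
(r_k, v - u_{k+1}) \geq 0 \quad \forall v \in C.
\end{equation}
As $u_k \in C$, both $\|\pi_C(z)-z\|$ and $\|\pi_C(z) - u_k\|$ are at most $\|z-u_k\|$. In other words,
\begin{equation}\label{eq:size}
\|r_k\| \leq \|\nabla\E(u_k)\|, \qquad \|u_{k+1}-u_k\| \leq \tau\|\nabla\E(u_k)\|.
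\end{equation}

\begin{prop}[Short Time Existence]\label{prop:local}
Let $B$ be the closed ball of radius $\rho>0$ around $u_0 \in C$. Suppose that on $B$ the gradient $\nabla\E$ is $L$-Lipschitz and bounded by $M>0$. Put $T := \rho/M$ and $\tau := T/n$ with $n \in \mathbb{N}$. Then $u_0,\dots,u_n \in B$, and as $n \to \infty$ the curves $u^\tau$ converge uniformly on $[0,T]$ to an $M$-Lipschitz flow starting at $u_0$.
\end{prop}

\begin{proof}
By \eqref{eq:size} and induction, $\|u_k-u_0\| \leq k\tau M \leq \rho$ for $k \leq n$. So on $[0,T]$ the curve $u^\tau$ is $M$-Lipschitz with values in $C \cap B$. On $(k\tau,(k+1)\tau)$, where $k<n$, we have
\begin{equation*}
\dot u^\tau + \nabla\E(u^\tau) = r_k + \big(\nabla\E(u^\tau) - \nabla\E(u_k)\big),
\end{equation*}
and $u^\tau$ is within distance $\tau M$ of both $u_k$ and $u_{k+1}$. For $v \in C$, \eqref{eq:normal} and \eqref{eq:size} give $(r_k,u^\tau - v) \leq (r_k, u^\tau - u_{k+1}) \leq \tau M^2$. Hence, except at the nodes,
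\begin{equation}\label{eq:approx}
(\dot u^\tau + \nabla\E(u^\tau), u^\tau - v) \leq \tau M\big(M + L\|u^\tau - v\|\big) \quad \forall v \in C.
\end{equation}

Take a second step size $\sigma = T/m$. Use \eqref{eq:approx} at time $t$ with $v = u^\sigma(t)$, exchange $\tau$ and $\sigma$, and add. This yields
\begin{equation*}
\frac12\frac{d}{dt}\|u^\tau-u^\sigma\|^2 \leq L\|u^\tau-u^\sigma\|^2 + (\tau+\sigma)M(M+2L\rho).
\end{equation*}
By Gronwall's lemma the $u^\tau$ form a Cauchy sequence in $C([0,T],H)$. The limit $u$ starts at $u_0$, is $M$-Lipschitz and has values in $C \cap B$.

Now fix $v \in C$, integrate \eqref{eq:approx} over $[t,t+h] \subset [0,T]$ and let $\tau \to 0$:
\begin{equation*}
\frac12\|u(t+h)-v\|^2 - \frac12\|u(t)-v\|^2 + \int_t^{t+h} (\nabla\E(u(s)),u(s)-v)\ds \leq 0.
\end{equation*}
Dividing by $h$ and letting $h \downarrow 0$, we obtain \eqref{eq:FVI} at every $t \in (0,T)$ at which $u$ is differentiable.
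\end{proof}

\subsection{Continuation to All Times}

\begin{theorem}[Global Existence]\label{thm:existence}
Under Assumption \ref{ass:main}, every $u_0 \in C$ is the initial datum of exactly one Obstacle Gradient Flow on $[0,\infty)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:local} applies at each point of $C$ if $\rho$ is small. Let $T^*>0$ be the supremum of all $T$ such that a flow on $[0,T]$ starts at $u_0$. By uniqueness these flows define a flow $u$ on $[0,T^*)$. Since $\E$ is bounded from below, \eqref{eq:energy} gives $\dot u \in L^2((0,T^*),H)$. If $T^*$ were finite, $u$ would therefore extend to a flow on $[0,T^*]$. Proposition \ref{prop:local}, applied at $u(T^*) \in C$, would continue it beyond $T^*$, a contradiction.
\end{proof}

The flow may have corners in time, whereas \cite[Theorem 4.10]{M} makes an assertion about $\dot u(t)$ for every $t>0$. The next fact, which is classical for monotone evolutions \cite[Chapter III]{BrezisOMM}, serves only to give that assertion a meaning at the exceptional times.

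\begin{prop}[Right Derivatives, Proof in Appendix \ref{sec:app}]\label{prop:right}
A flow on $[0,\infty)$ has a right derivative in $H$ at every $t \geq 0$.
\end{prop}

From now on $\dot u(t)$ denotes this right derivative.

\section{Fourth Order Problems and Navier Boundary Conditions}\label{sec:navier}

For the rest of the article, apart from the appendix, we work in the framework of \cite[Definition 4.1]{M}.

\begin{definition}[The Setting]\label{def:setting}
Let $\psi \in C^0([0,1])$ with $\psi(0),\psi(1)<0$, and let $G,K \in C^3(\mathbb{R})$ with $G'>0$ and $K \geq 0$. Equip $H := W^{2,2}(0,1) \cap W_0^{1,2}(0,1)$ with the scalar product $(u,v) := \int_0^1 u''v''\dx$, and let
\begin{equation*}
C := \{u \in H : u \geq \psi\}, \qquad \E(u) := \int_0^1 \big( a(u')u''^2 + 2K(u') \big) \dx, \qquad a := (G')^2.
\end{equation*}
\end{definition}

The elastic energy \eqref{eq:elastic} is the case $G'(z) = (1+z^2)^{-5/4}$, $K=0$. We write $\|\cdot\|_p$ for the norm of $L^p(0,1)$. The map $\phi \mapsto \phi''$ is an isometry of $H$ onto $L^2(0,1)$. For $\phi \in H$, both $\phi$ and $\phi'$ have a zero, so
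\begin{equation}\label{eq:embed}
\|\phi\|_\infty \leq \|\phi'\|_1 \leq \|\phi'\|_\infty \leq \|\phi\|.
\end{equation}

\subsection{Existence of the Flow}

\begin{prop}[The Gradient]\label{prop:gradient}
The energy $\E$ satisfies Assumption \ref{ass:main}, and $\nabla\E$ is bounded and Lipschitz on bounded sets. With $b(u) := a'(u')u''^2 + 2K'(u')$,
\begin{equation}\label{eq:gradient}
(\nabla\E(u),\phi) = \int_0^1 \big( 2a(u')u''\phi'' + b(u)\phi' \big)\dx \quad \forall u,\phi \in H.
\end{equation}
\end{prop}

\begin{proof}
Clearly $\E \geq 0$. Differentiating under the integral sign shows that the right hand side of \eqref{eq:gradient} is the derivative of $\E$ at $u$ in direction $\phi$. Since $a,a',K' \in C^1(\mathbb{R})$, \eqref{eq:embed} shows that the maps $u \mapsto a(u'),\, a'(u'),\, K'(u') \in L^\infty$ are bounded and Lipschitz on bounded subsets of $H$. So is $u \mapsto u'' \in L^2$, and hence so are $u \mapsto a(u')u'' \in L^2$ and $u \mapsto b(u) \in L^1$. By \eqref{eq:embed} again, the G\^ateaux derivative $H \to H'$ is bounded and Lipschitz on bounded sets. In particular $\E \in C^1(H,\mathbb{R})$.
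\end{proof}

By Theorem \ref{thm:existence}, a unique flow on $[0,\infty)$ starts at every $u_0 \in C$.

\subsection{Estimates in a Dual Norm}

Let
\begin{equation*}
X := \{u \in H \cap W^{3,\infty}(0,1) : u''(0)=u''(1)=0\}.
\end{equation*}
For $u \in X$ each of $u,u',u''$ has a zero, so $\|u'''\|_\infty$ is equivalent to the $W^{3,\infty}$-norm on $X$. For arbitrary $u \in H$ define
\begin{equation*}
[u] := \sup\{(u,\phi) : \phi \in H, \ \|\phi'\|_1 \leq 1\} \in [0,\infty].
\end{equation*}
This quantity is subadditive and absolutely homogeneous. As a supremum of continuous functions, it is lower semicontinuous on $H$.

\begin{lemma}[Navier Conditions by Duality]\label{lem:dual}
A function $u \in H$ lies in $X$ if and only if $[u]<\infty$. In this case $[u] \leq \|u'''\|_\infty \leq 2[u]$.
\end{lemma}

\begin{proof}
If $u \in X$, then $(u,\phi) = -\int_0^1 u'''\phi'\dx$ for $\phi \in H$, so $[u] \leq \|u'''\|_\infty$.

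If $[u]<\infty$, the Hahn--Banach theorem provides $g \in L^\infty = (L^1)'$ with $\|g\|_\infty \leq [u]$ and $(u,\phi) = -\int_0^1 g\phi'\dx$ for all $\phi \in H$. Let $\bar g$ be the mean value of $g$. The function $h(x) := \int_0^x (g - \bar g)$ vanishes at $0$ and $1$. Since $\phi'$ has mean zero,
\begin{equation*}
\int_0^1 u''\phi''\dx = -\int_0^1 h'\phi'\dx = \int_0^1 h\phi''\dx .
\end{equation*}
As $\phi''$ ranges over all of $L^2$, we get $u''=h$. Thus $u \in X$ and $\|u'''\|_\infty \leq 2[u]$.
\end{proof}

The next lemma is all that we need to know about the obstacle.

\begin{lemma}[Regularity of Normal Vectors]\label{lem:normal}
There are $w \in H$ and $\delta>0$, depending only on $\psi$, with the following property. If $u \in C$ and $r \in H$ satisfy $(r,v-u) \geq 0$ for all $v \in C$, then
\begin{equation*}
[r] \leq \delta^{-1}\|w-u\|\,\|r\|.
\end{equation*}
\end{lemma}

\begin{proof}
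Since $\psi$ is bounded and negative near $0$ and $1$, the parabola $w(x) := \Lambda x(1-x)$ satisfies $\delta := \min_{[0,1]}(w-\psi) > 0$ if $\Lambda$ is large. Let $\phi \in H$ with $\|\phi'\|_1 \leq 1$. Then $|\phi| \leq 1$, so $v := w - \delta\phi \in C$. Testing with $v$ gives $\delta(r,\phi) \leq (r,w-u)$.
\end{proof}

\begin{lemma}[Linear Growth of the Gradient]\label{lem:growth}
For each $R>0$ there is $c_R$ such that $[\nabla\E(u)] \leq c_R(1+[u])$ for all $u \in X$ with $\|u\| \leq R$.
\end{lemma}

\begin{proof}
The function $a(u')u''$ is Lipschitz and vanishes at $0$ and $1$. Integration by parts turns \eqref{eq:gradient} into
\begin{equation*}
(\nabla\E(u),\phi) = \int_0^1 \big(2K'(u') - 2a(u')u''' - a'(u')u''^2\big)\phi'\dx.
\end{equation*}
Here $|u'| \leq R$, $|u'''| \leq 2[u]$ and $u''(x)^2 = 2\int_0^x u''u''' \leq 4R[u]$. So the factor in front of $\phi'$ is bounded in $L^\infty$ by $c_R(1+[u])$.
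\end{proof}

\subsection{Regularity of the Flow}

\begin{theorem}[Propagation of Regularity and of Navier Boundary Conditions]\label{thm:navier}
In the setting of Definition \ref{def:setting}, let $u_0 \in C \cap W^{3,\infty}(0,1)$ satisfy $u_0''(0)=u_0''(1)=0$. Then the Obstacle Gradient Flow $u$ starting at $u_0$ exists on $[0,\infty)$. For every $t \geq 0$ it satisfies $u(t),\dot u(t) \in W^{3,\infty}(0,1)$ and
\begin{equation*}
u(t)''(0) = u(t)''(1) = \dot u(t)''(0) = \dot u(t)''(1) = 0.
\end{equation*}
Moreover, for each $T>0$,
\begin{equation*}
\sup_{t \in [0,T]} \big( \|u(t)\|_{W^{3,\infty}} + \|\dot u(t)\|_{W^{3,\infty}} \big) < \infty.
\end{equation*}
In particular, the same holds with $W^{3,2}$ in place of $W^{3,\infty}$ in the conclusions.
\end{theorem}

\begin{proof}
Existence has been shown. Fix $T$, put $R := 1+\max_{[0,T]}\|u(t)\|$, and let $M>0$ bound $\|\nabla\E\|$ on $\{\|v\| \leq R\}$. Apply Proposition \ref{prop:local} with $\rho=1$ and $\tau = 1/(Mn)$. For $k \leq n$ we have $\|u_k\| \leq R$ and, by \eqref{eq:size}, $\|r_k\| \leq M$. By \eqref{eq:normal}, Lemma \ref{lem:normal} applies to $r_k$ at the point $u_{k+1}$. So if $k<n$ and $u_k \in X$, then \eqref{eq:step} and Lemmas \ref{lem:normal} and \ref{lem:growth} give
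\begin{equation*}
[u_{k+1}-u_k] \leq \tau\big([r_k] + [\nabla\E(u_k)]\big) \leq c\tau(1+[u_k]),
\end{equation*}
where $c := c_R + \delta^{-1}(\|w\|+R)M$. By induction and Lemma \ref{lem:dual}, all $u_k$ with $k \leq n$ lie in $X$ and
\begin{equation*}
1+[u_k] \leq (1+c\tau)^k(1+[u_0]) \leq e^{c/M}(1+[u_0]) =: N.
\end{equation*}
Hence $[u^\tau(t)-u^\tau(s)] \leq cN|t-s|$ on $[0,1/M]$. On this interval $u^\tau \to u$ in $H$, so lower semicontinuity gives $[u(t)-u(s)] \leq cN|t-s|$.

In particular $u(1/M) \in X$. We can repeat the argument, with the same $R$ and $M$, starting from each of the finitely many times $j/M \leq T$ in turn. This shows that $u$ is Lipschitz with values in $(X,[\,\cdot\,])$ on some interval $[0,T']$ with $T'>T$. Applying lower semicontinuity to the right difference quotients, we see that $[\dot u(t)]$ is at most the Lipschitz constant for every $t \in [0,T]$. Lemma \ref{lem:dual} now gives all claims.
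\end{proof}

\section{Application: Long-Time Behavior of the Elastic Flow}\label{sec:asymptotics}

The arguments of this section apply to every energy of Definition \ref{def:setting}. They do not depend on Theorem \ref{thm:navier}.

\begin{prop}[Compactness of Almost Critical Points]\label{prop:PS}
Let $(z_n) \subset C$ be bounded in $H$. Suppose that there are $f_n \to 0$ in $H$ with
\begin{equation}\label{eq:PS}
(f_n + \nabla\E(z_n), v - z_n) \geq 0 \quad \forall v \in C.
\end{equation}
Then a subsequence of $(z_n)$ converges in $H$ to a critical point.
\end{prop}

\begin{proof}
Along a subsequence, $z_n \rightharpoonup z$ in $H$, and $z \in C$ because $C$ is closed and convex. Put $d_n := z_n - z$. Since $H$ embeds compactly into $C^1([0,1])$, we have $d_n' \to 0$ uniformly. By \eqref{eq:gradient},
\begin{equation*}
2\int_0^1 a(z_n')(d_n'')^2\dx = (\nabla\E(z_n),d_n) - 2\int_0^1 a(z_n')z''d_n''\dx - \int_0^1 b(z_n)d_n'\dx.
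\end{equation*}
By \eqref{eq:PS} with $v=z$, the first term on the right is at most $\|f_n\|\,\|d_n\|$, which tends to zero. The second term tends to zero because $a(z_n')z''$ converges strongly in $L^2$ and $d_n'' \rightharpoonup 0$. The third tends to zero because $b(z_n)$ is bounded in $L^1$. On the left, $a(z_n')$ has a positive lower bound independent of $n$, as $a>0$ and $\|z_n'\|_\infty$ is bounded. Hence $\|d_n\| \to 0$. Passing to the limit in \eqref{eq:PS} shows that $z$ solves \eqref{eq:VI}.
\end{proof}

\begin{theorem}[Steepening or Subconvergence]\label{thm:subcon}
In the setting of Definition \ref{def:setting}, and in particular for the elastic energy, let $u$ be the Obstacle Gradient Flow with an arbitrary initial datum $u_0 \in C$. Then one of the following alternatives holds.
\begin{enumerate}
\item $\|u(t)'\|_\infty \to \infty$ as $t \to \infty$.
\item There are times $\theta_n \to \infty$ and $u_\infty \in C$ with $u(\theta_n) \to u_\infty$ in $W^{2,2}(0,1)$ and
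\begin{equation*}
(\nabla\E(u_\infty), v-u_\infty) \geq 0 \quad \forall v \in C.
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) fails, there are $t_n \to \infty$ and $S>0$ with $\|u(t_n)'\|_\infty \leq S$. Let $m := \min_{[-S,S]}a > 0$. Since $K \geq 0$, \eqref{eq:energy} gives
\begin{equation*}
m\|u(t_n)\|^2 \leq \E(u(t_n)) \leq \E(u_0), \qquad \epsilon_n := \left(\int_{t_n}^{t_n+1}\|\dot u(s)\|^2\ds\right)^{1/2} \to 0.
\end{equation*}
The set of $s \in (t_n,t_n+1)$ with $\|\dot u(s)\| \leq \epsilon_n$ has positive measure, so it contains a time $\theta_n$ at which \eqref{eq:FVI} holds. As $\|u(\theta_n)-u(t_n)\| \leq \epsilon_n$, the sequence $z_n := u(\theta_n)$ is bounded in $H$. Proposition \ref{prop:PS} with $f_n := \dot u(\theta_n)$ yields (2).
\end{proof}

\begin{remark}
The examples in \cite[Section 5.2]{M} also use that the limit lies in $W^{3,2}$ and satisfies the Navier conditions. This information is not lost, because every critical point $z$ lies in $X$ (compare \cite{DD}). Indeed, $r := \nabla\E(z) \in X$ by Lemmas \ref{lem:dual} and \ref{lem:normal}. With $\beta(x) := \int_0^x b(z) - x\int_0^1 b(z)$, an integration by parts in \eqref{eq:gradient} gives
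\begin{equation*}
z'' = \frac{r''+\beta}{2a(z')}.
\end{equation*}
So $z''$ is continuous and vanishes at $0$ and $1$. Then $\beta$ and $z'$ are Lipschitz, and the same formula shows that $z''$ is Lipschitz.
\end{remark}

\appendix

\section{A Technical Proof}\label{sec:app}

\begin{proof}[Proof of Proposition \ref{prop:right}]
After translations in time and in $H$, we may assume $t=0$ and $u(0)=0 \in C$. Put $g(s) := \nabla\E(u(s))$. By Proposition \ref{prop:local} and uniqueness, for small $s$ the curve $u$ is $M$-Lipschitz, $\|g(s)\| \leq M$ and $\|g(s)-g(0)\| \leq LMs$.

The convex sets $s^{-1}C$ increase as $s \downarrow 0$. Let $Q$ be the closure of their union, $p := \pi_Q(-g(0))$ and $e(s) := u(s)-sp$. Then $\dist(sp,C) = s\,\dist(p,s^{-1}C) = o(s)$. We use \eqref{eq:proj} for $Q$ with $v = u(s)/s$, and \eqref{eq:FVI} with $v = \pi_C(sp)$. For almost every small $s>0$ they give
\begin{equation*}
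(p+g(0),e(s)) \geq 0, \qquad (\dot u(s)+g(s),e(s)) \leq 2M\,\dist(sp,C).
\end{equation*}
Subtracting, and using $\|e(s)\| \leq (M+\|p\|)s$, we find
\begin{equation*}
\frac12\frac{d}{ds}\|e(s)\|^2 \leq 2M\,\dist(sp,C) + LM(M+\|p\|)s^2 = o(s).
\end{equation*}
Integration gives $\|e(s)\| = o(s)$, so $p$ is the right derivative of $u$ at $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrezisOMM} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BrezisFA} H.~Brezis, \emph{Functional analysis, Sobolev spaces and partial differential equations}, Springer, New York, 2011.

\bibitem{Browder} F.~E.~Browder, \emph{Fixed point theory and nonlinear problems}, Bull. Amer. Math. Soc. (N.S.) \textbf{9} (1983), 1--39.

\bibitem{Casas} E.~Casas, \emph{Control of an elliptic problem with pointwise state constraints}, SIAM J. Control Optim. \textbf{24} (1986), 1309--1318.

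\bibitem{CJ} M.-G.~Cojocaru and L.~B.~Jonker, \emph{Existence of solutions to projected differential equations in Hilbert spaces}, Proc. Amer. Math. Soc. \textbf{132} (2004), 183--193.

\bibitem{DD} A.~Dall'Acqua and K.~Deckelnick, \emph{An obstacle problem for elastic graphs}, SIAM J. Math. Anal. \textbf{50} (2018), 119--137.

\bibitem{Goldstein} A.~A.~Goldstein, \emph{Convex programming in Hilbert space}, Bull. Amer. Math. Soc. \textbf{70} (1964), 709--710.

\bibitem{LS} J.~Langer and D.~A.~Singer, \emph{Curve straightening and a minimax argument for closed elastic curves}, Topology \textbf{24} (1985), 75--88.

\bibitem{Moreau} J.~J.~Moreau, \emph{Evolution problem associated with a moving convex set in a Hilbert space}, J. Differential Equations \textbf{26} (1977), 347--374.

\bibitem{MStatic} M.~M\"uller, \emph{An obstacle problem for elastic curves: existence results}, Interfaces Free Bound. \textbf{21} (2019), 87--129.

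\bibitem{M} M.~M\"uller, \emph{On gradient flows with obstacles and Euler's elastica}, arXiv:1903.00429 (2019). Statement numbers refer to the arXiv version.

\bibitem{MSmall} M.~M\"uller, \emph{The elastic flow with obstacles: small obstacle results}, arXiv:2010.14112 (2020).

\bibitem{Szulkin} A.~Szulkin, \emph{Minimax principles for lower semicontinuous functions and applications to nonlinear boundary value problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 77--109.

\bibitem{Y} K.~Yoshizawa, \emph{Obstacle problems for the elastic flow and related topics}, arXiv:2512.21802 (2025).

\end{thebibliography}

\end{document}
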